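\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\db}{\overline\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\cO}{\mathscr O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Equidistribution on arbitrary compact complex spaces]{Equidistribution for semipositive singular metrics on arbitrary compact complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L10; Secondary 32A25, 32C20, 32U40.}
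\keywords{Bergman kernel, Fubini-Study current, singular Hermitian metric, non-normal space, non-pluripolar product}

\begin{abstract}
Let $(L,h)$ be a semipositive singular Hermitian line bundle on an irreducible compact complex space, which need not be normal or K\"ahler. We show that the normalized Fubini-Study currents of $L^p$ converge to $c_1(L,h)$ if this current has positive non-pluripolar mass. The rate is $(\log p)/p$ in general and $1/p$ for strictly positive curvature, and both rates are optimal. On curves no hypothesis on the mass is needed. In every dimension $n\geq2$ convergence can fail without it, even for an ample bundle and a metric with zero Lelong numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(L,h)$ be a Hermitian holomorphic line bundle on a compact complex manifold. The square integrable holomorphic sections of $L^p:=L^{\otimes p}$ define a Kodaira map, and we denote by $\gamma_p$ the pull-back of the Fubini-Study form under this map. Tian \cite{Ti90} proved that $\frac1p\gamma_p\to c_1(L,h)$ when $h$ is smooth and positive. Coman and Marinescu \cite{CM15} obtained weak convergence for singular metrics whose curvature is a K\"ahler current. Coman, Ma and Marinescu extended this to sequences of line bundles on normal K\"ahler spaces \cite{CMM17} and, under a domination condition on the curvatures, on normal Moishezon spaces \cite{CMM24}.

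In \cite{CM20} Coman and Marinescu asked what happens on K\"ahler spaces that are not normal. They settled the case of curves, for strictly positive curvature and for three spaces of sections, the smallest consisting of the continuous weakly holomorphic ones. Convergence results for semipositive curvature are available under regularity assumptions. They cover finite energy metrics on ample bundles over manifolds \cite{DLR20}, continuous metrics on big bundles over normal spaces \cite{BCMN24}, and, with rate $(\log p)/p$, smooth metrics on Riemann surfaces whose curvature vanishes to finite order \cite{MS23}. Bergman measures are treated in \cite{BD26} for metrics of full mass. They are treated in \cite{DX24} for arbitrary semipositive metrics, but there the singular metric selects the sections and does not enter their norm.

Here we answer the question of \cite{CM20} in all dimensions, and we examine how much positivity is needed. Our setting is the following.

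\smallskip

(A) $X$ is a compact, reduced, irreducible complex space of dimension $n\geq1$, with regular locus $X_\reg$, and $\omega$ is a Hermitian form on $X$.

\smallskip

(B) $(L,h)$ is a singular Hermitian holomorphic line bundle on $X$ whose local weights are weakly plurisubharmonic, i.e.\ plurisubharmonic (psh) on $X_\reg$ and locally bounded above on $X$.

\smallskip

Let $H^0_{(2)}(X,L^p)$ and $H^0_{(2)}(X_\reg,L^p)$ be the spaces of holomorphic sections $S$ of $L^p$ on $X$, respectively on $X_\reg$, such that
$\|S\|^2:=\int_{X_\reg}|S|^2_{h^p}\,\omega^n<\infty$.

\smallskip

(C) $V_p$ is any linear space with $H^0_{(2)}(X,L^p)\subset V_p\subset H^0_{(2)}(X_\reg,L^p)$.

\smallskip

This includes the three spaces of \cite{CM20}, as well as the smaller space of genuinely holomorphic sections. Let $P_p$ and $\gamma_p$ be the Bergman kernel function and the Fubini-Study current of $V_p$ (see Section \ref{S:BFS}). To measure the speed of convergence of $(1,1)$-currents we use
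\[\|\Theta\|_*=\sup\big\{|\langle\Theta,\chi\rangle|:\ \chi\text{ is a smooth real $(n-1,n-1)$-form},\ |dd^c\chi|\leq\omega^n\text{ on }X_\reg\big\}.\]
Convergence for $\|\cdot\|_*$ implies weak convergence. We write $\|\cdot\|_1$ for the norm of $L^1(X,\omega^n)$.

We say that $h$ has \emph{positive mass} if the non-pluripolar product $\langle c_1(L,h)^n\rangle$ of \cite{BEGZ10} is not zero on $X_\reg$. This means that $(dd^c\max\{\varphi,-k\})^n$ charges $\{\varphi>-k\}$ for some local weight $\varphi$ and some $k$. It holds, for instance, if the curvature is strictly positive near one regular point. Our main result is the following.

\begin{Theorem}\label{T:main}
Assume (A)--(C) and that $h$ has positive mass. There exist $C,p_0>0$ and $f\in L^1(X,\omega^n)$, independent of the choice of $V_p$, such that the following hold for $p\geq p_0$.

(i) We have $P_p\geq e^{-f}$ almost everywhere, and
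\[\|\log P_p\|_1\leq C\log p,\qquad\Big\|\frac1p\,\gamma_p-c_1(L,h)\Big\|_*\leq C\,\frac{\log p}{p}\,.\]

(ii) If $c_1(L,h)\geq\varepsilon\omega$ on $X_\reg$ for some $\varepsilon>0$, then
\[\big\|\log(P_p/p^n)\big\|_1\leq C,\qquad\Big\|\frac1p\,\gamma_p-c_1(L,h)\Big\|_*\leq\frac Cp\,.\]
\end{Theorem}

Both rates are attained on $\mathbb P^n$ (Example \ref{E:rate}). The case $n=1$ of (ii) contains \cite[Theorem 1.1]{CM20}. We deduce (ii) from a statement about sequences of bundles. It removes normality and the domination condition from the theorems of \cite{CMM17,CMM24}, and it adds a rate.

\begin{Theorem}\label{T:seq}
Assume (A). Let $(L_p,h_p)$ satisfy (B) and $c_1(L_p,h_p)\geq a_p\,\omega$ on $X_\reg$, where $a_p\to\infty$. Set $A_p=\int_Xc_1(L_p,h_p)\wedge\omega^{n-1}$, and let $V_p$ be as in (C) with $L_p$ in place of $L^p$. There is $C>0$ such that, for all large $p$,
\[\big\|\log(P_p/a_p^n)\big\|_1+\big\|\gamma_p-c_1(L_p,h_p)\big\|_*\leq C\log(2+A_p/a_p).\]
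In particular, $\|\log P_p\|_1=O(\log A_p)$.
\end{Theorem}

One would like to drop the mass hypothesis from Theorem \ref{T:main}, at least when $L$ is ample. For the Fubini-Study currents this is possible exactly in dimension one.

\begin{Theorem}\label{T:curve}
Assume (A)--(C) and $n=1$. There is $C>0$ such that, for every $p\geq2$ with $V_p\neq\{0\}$, there exists $c_p\in\R$ with
\[\|\log P_p-c_p\|_1\leq C\log p,\qquad\Big\|\frac1p\,\gamma_p-c_1(L,h)\Big\|_*\leq C\,\frac{\log p}{p}\,.\]
If the measure $c_1(L,h)$ is not purely atomic, then $V_p\neq\{0\}$ for all large $p$.
\end{Theorem}

\begin{Theorem}\label{T:counter}
(i) On an elliptic curve there is an ample bundle with a metric satisfying (B), whose curvature has no atoms, such that $\liminf_{p\to\infty}\frac1p\int\log P_p\,\omega=-\infty$. Thus one cannot take $c_p=0$ in Theorem \ref{T:curve}.

(ii) For every $n\geq2$ there are a projective manifold $X$ of dimension $n$, an ample bundle $L$ on $X$, and a metric $h$ satisfying (B) with zero Lelong numbers everywhere, such that a subsequence of $\frac1p\gamma_p$ converges to a current charging a hypersurface. In particular, $\frac1p\gamma_p$ does not converge to $c_1(L,h)$.
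\end{Theorem}

In (ii) all sections of $L^p$ are square integrable. So positive mass cannot be replaced by positivity of the volume $\lim n!\,p^{-n}\dim V_p$ studied in \cite{DX24}. We do not characterize the metrics of zero mass for which convergence holds when $n\geq2$.

Following Shiffman and Zelditch \cite{ShZ99}, one can pass from Fubini-Study currents to zeros of random sections; see also \cite{DMM16,BCM20}. For $V_p\neq\{0\}$, let $s_p$ be a random section which is uniformly distributed on the unit sphere of $V_p$.

\begin{Theorem}\label{T:zero}
Under the hypotheses of Theorem \ref{T:main} or of Theorem \ref{T:curve} we have $\E[\di(s_p)]=\gamma_p$. There is $C>0$ such that almost surely, for all large $p$ with $V_p\neq\{0\}$,
\[\Big\|\frac1p\,[\di(s_p)]-c_1(L,h)\Big\|_*\leq C\,\frac{\log p}p\,.\]
\end{Theorem}

Section \ref{S:prelim} constructs a desingularization adapted to $X$ and collects the positivity statements that we need. Section \ref{S:BFS} gives a pointwise lower bound for Bergman kernels, using Demailly's peak section method as in \cite{CM15}. Theorems \ref{T:main}, \ref{T:seq}, \ref{T:curve} and \ref{T:zero} are proved in Section \ref{S:proofs}. Section \ref{S:ex} contains the examples and the proof of Theorem \ref{T:counter}.

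\section{Preliminaries}\label{S:prelim}

We set $dd^c=\frac i\pi\partial\db$ and use forms and currents on complex spaces as in \cite{D85}. A local weight $\varphi$ of $h$ is defined by $|e|_h=e^{-\varphi}$, where $e$ is a holomorphic frame, and $c_1(L,h)=dd^c\varphi$. If $\pi:Y\to X$ is a desingularization, then $\varphi\circ\pi$ is psh off an analytic set and locally bounded above, so it extends to a psh function. Hence
\[T:=c_1(\pi^\star L,\pi^\star h)\geq0,\qquad c_1(L,h)=\pi_\star T.\]
If $c_1(L,h)\geq a\omega$ on $X_\reg$, then $T\geq a\pi^\star\omega$ off an analytic set, and therefore on $Y$. Throughout, $C$ denotes positive constants that do not depend on $p$.

\begin{Lemma}\label{L:big}
If $h$ has positive mass, then $\pi^\star L$ is big. In particular, $X$ is Moishezon.
\end{Lemma}

\begin{proof}
For $Y$ K\"ahler this is known \cite{BEGZ10}. In general we use Popovici's theorem \cite{Po08}: a line bundle on a compact complex manifold is big if it has a singular metric with curvature $T'\geq0$ whose absolutely continuous part satisfies $\int(T'_{ac})^n>0$.

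Choose a coordinate ball $B=\{|z|<1\}\subset Y$ on which $\langle T^n\rangle\neq0$. Let $\varphi$ be a weight of $\pi^\star h$ near $\overline B$, and let $\varphi_j\searrow\varphi$ be smooth and psh there. By \cite{BT82} there are continuous psh functions $v_j\geq\varphi_j$, equal to $\varphi_j$ outside $B$, with $(dd^cv_j)^n=0$ in $B$. They decrease to a psh function $v\geq\varphi$ that equals $\varphi$ outside $B$. For each $k$ we have
\[\max\{v_j+k,0\}\,(dd^c\max\{v_j,-k\})^n=0\quad\text{in }B.\]
By the monotone convergence theorem of \cite{BT82} the same holds for $v$. Thus $\langle(dd^cv)^n\rangle=0$ in $B$, and so $v\neq\varphi$. For small $\delta>0$ the set $\Omega=\{z\in B:v+\delta(|z|^2-1)>\varphi\}$ therefore has positive Lebesgue measure.

Replace $\varphi$ on $B$ by $\max\{\varphi,v+\delta(|z|^2-1)\}$. Since $v=\varphi$ on $\partial B$, this gives a metric on $\pi^\star L$ with psh weights. Regularizing $\varphi$ and $v$ by convolution and applying Fatou's lemma, we see that its curvature satisfies $T'\geq\delta\mathbf 1_\Omega\,dd^c|z|^2$. Hence $\int(T'_{ac})^n>0$.
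\end{proof}

Compact curves are projective. So $X$ is Moishezon in all our theorems, and \emph{we assume this from now on}. For an effective divisor $D$ we write $s_D$ for the canonical section of $\cO(D)$.

\begin{Lemma}\label{L:model}
There exist a modification $\pi:Y\to X$ with $Y$ a projective manifold, a K\"ahler form $\omega_Y\geq\pi^\star\omega$, and effective divisors $R,E$ on $Y$ with smooth metrics on $\cO(R),\cO(E)$, such that:

(P1) $\pi^\star\omega^n=|s_R|^2\omega_Y^n$, $\ |s_R|\leq1$, and $\pi^\star\omega\geq|s_R|^2\omega_Y$;

(P2) $\pi_\star\cO_Y(-E)\subset\cO_X$ and $|s_E|\leq1$.
\end{Lemma}

\begin{proof}
Let $\nu:\widehat X\to X$ be the normalization. Let $\mathscr J\subset\cO_X$ be the conductor, i.e.\ the annihilator of $\nu_\star\cO_{\widehat X}/\cO_X$. By \cite{Moi66} there is a modification $\pi=\nu\circ\tau:Y\to X$ with $Y$ a projective manifold. Its Jacobian ideal is generated locally by the coefficients of the forms $\pi^\star(dz_{i_1}\wedge\dots\wedge dz_{i_n})$, where $z$ is a local embedding of $X$. Under a blow-up with smooth center, this ideal is pulled back and multiplied by an invertible ideal. By Hironaka's theorem we may thus assume that it equals $\cO_Y(-R)$, and that $\mathscr J\cO_Y=\cO_Y(-E_0)$, with $R$ and $E_0$ effective.

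Fix a K\"ahler form $\omega_Y\geq\pi^\star\omega$. Locally, $\pi^\star\omega^n/\omega_Y^n$ is the squared modulus of an equation of $R$ times a smooth positive function. This defines the metric on $\cO(R)$. The eigenvalues of $\pi^\star\omega$ with respect to $\omega_Y$ lie in $[0,1]$ and their product is $|s_R|^2$. This proves (P1).

For (P2) we use Huneke's Brian\c con-Skoda theorem \cite{Hu92} in the following form \cite{ASS10}. For a germ of a reduced pure dimensional space there is an integer $m$ such that, for holomorphic germs $\phi$ and $a=(a_1,\dots,a_l)$, the inequality $|\phi|\leq C|a|^m$ implies $\phi\in(a_1,\dots,a_l)$.

Since $\widehat X$ is normal, the sheaves $\mathscr K_m=\tau_\star\cO_Y(-mE_0)$ form a decreasing sequence of coherent ideals of $\cO_{\widehat X}$. Let $a$ generate $\mathscr J\cO_{\widehat X}$ near a point $x$. As $\tau$ is proper, every $\phi\in\mathscr K_{m,x}$ satisfies $|\phi|\leq C|a|^m$ near $x$. Hence, for some $m$, the inclusion $\mathscr K_m\subset\mathscr J\cO_{\widehat X}$ holds at $x$, and by coherence near $x$. By compactness one $m$ works on all of $\widehat X$. For $E=mE_0$ we get
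\[\pi_\star\cO_Y(-E)=\nu_\star\mathscr K_m\subset\mathscr J\cdot\nu_\star\cO_{\widehat X}\subset\cO_X.\qedhere\]
\end{proof}

We fix these data for the rest of the paper. The next lemma is due to Darvas and Xia \cite[Section 3]{DX24}. We recall how it follows from \cite{DDL21}.

\begin{Lemma}\label{L:dom}
If $h$ has positive mass, there are $\varepsilon>0$ and $u_0\in L^1(Y)$ such that $u_0\leq0$ and $T+dd^cu_0\geq\varepsilon\omega_Y$.
\end{Lemma}

\begin{proof}
Write $T=\theta+dd^c\varphi$ with $\theta$ smooth, and let $V_\theta$ be the largest nonpositive $\theta$-psh function. Since $\pi^\star L$ is big, there is $\psi\leq V_\theta$ such that $\theta+dd^c\psi$ is a K\"ahler current. Since $\int_Y\langle T^n\rangle>0$, \cite[Lemma 4.3]{DDL21} provides $b>1$ and a $\theta$-psh function $w$ with $w+(b-1)V_\theta\leq b\varphi$. Take $u_0=b^{-1}(w+(b-1)\psi)-\varphi$.
\end{proof}

The last lemma is needed for sequences of bundles. Part (i) is a variant of \cite[Lemma 2.2]{CMM17}. Part (ii) replaces the domination condition of \cite{CMM24}.

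\begin{Lemma}\label{L:seq}
(i) There are $\varepsilon>0$ and $\rho\in L^1(Y)$ with $\rho\leq0$ and $\pi^\star\omega+dd^c\rho\geq\varepsilon\omega_Y$.

(ii) There is $C>0$ such that $\int_YT\wedge\omega_Y^{n-1}\leq C\int_Xc_1(L,h)\wedge\omega^{n-1}$ for all $(L,h)$ satisfying (B).
\end{Lemma}

\begin{proof}
(i) Let $H$ be a line bundle on $Y$ with a smooth metric of curvature at least $\omega_Y$. The sheaf $\pi_\star\cO_Y(H^{-1})$ is coherent and generically of rank one. Choose finite open covers $U''_\alpha\Subset U'_\alpha\Subset U_\alpha$ of $X$ such that this sheaf has finitely many generators $f_{\alpha i}$ on $U_\alpha$. On $\pi^{-1}(U_\alpha)$ set $\rho_\alpha=\frac12\log\sum_i|f_{\alpha i}|^2$. Then $dd^c\rho_\alpha\geq\omega_Y$. Two systems of generators can be expressed locally in terms of each other, so $|\rho_\alpha-\rho_\beta|\leq M$ over $U'_\alpha\cap U'_\beta$ for some constant $M$.

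Take smooth functions $\chi_\alpha\geq0$ with compact support in $U'_\alpha$ and equal to $M+1$ on $U''_\alpha$. Set
\[\rho'(y)=\max\{\rho_\alpha(y)+\chi_\alpha(\pi(y)):\ \pi(y)\in U'_\alpha\}.\]
The term of index $\alpha$ does not affect the maximum near $\pi^{-1}(\partial U'_\alpha)$. Hence $dd^c\rho'\geq\omega_Y-C\pi^\star\omega$, and $\rho=(\rho'-\sup\rho')/C$ has the required properties.

(ii) Suppose not. After rescaling and passing to a weak limit, we obtain a closed positive current $\Theta\neq0$ with $\Theta\wedge\pi^\star\omega^{n-1}=0$. Its cohomology class lies in the real span of the classes $c_1(\pi^\star L)$, because this span is finite dimensional and hence closed. By the $dd^c$-lemma, every point of $X$ has a neighborhood $U$ such that $\Theta=dd^cw$ on $\pi^{-1}(U)$ with $w$ psh.

By (P1), $\Theta$ is supported on $R$. So $\Theta=\sum c_i[D_i]$ with $c_i>0$, where the $D_i$ are prime divisors with $\dim\pi(D_i)\leq n-2$. The map $\tau$ is biholomorphic over the complement of an analytic set $\Sigma\subset\widehat X$ of codimension at least two, and $D_i\subset\tau^{-1}(\Sigma)$. Thus $-w\circ\tau^{-1}$ is psh on $\nu^{-1}(U)\setminus\Sigma$. Since $\widehat X$ is normal, it extends to a psh function on $\nu^{-1}(U)$ \cite[Satz 4]{GR56}. So it is locally bounded above near $\Sigma$. If $U$ meets $\pi(D_i)$, this contradicts the logarithmic pole of $w$ along $D_i$.
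\end{proof}

\section{Bergman kernels and Fubini-Study currents}\label{S:BFS}

In this section we consider one bundle $(L,h)$ satisfying (B) and a linear space $V$ with $H^0_{(2)}(X,L)\subset V\subset H^0_{(2)}(X_\reg,L)$. The constants do not depend on $(L,h)$ or $V$.

Bundles on $Y$ are always integrated against $\omega_Y^n$. Psh weights are locally bounded above, and $L^2$ holomorphic functions extend across analytic sets. So (P1) gives an isometric embedding
\begin{equation}\label{e:iota}
\iota:V\to H^0_{(2)}(Y,\pi^\star L\otimes\cO(R)),\qquad\iota(S)=\pi^\star S\otimes s_R.
\end{equation}
By Lelong's inequality, the vanishing order of a nonzero section at a fixed point of $Y$ is at most a constant times the mass of its divisor. Counting jets, we obtain
\begin{equation}\label{e:dim}
\dim V\leq C\Big(1+\int_YT\wedge\omega_Y^{n-1}\Big)^n.
\end{equation}

Suppose that $V\neq\{0\}$ and let $\{S_j\}$ be an orthonormal basis. The Bergman kernel function of $V$ is
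\[P=\sum_j|S_j|_h^2=\max\{|S|^2_h:\ S\in V,\ \|S\|=1\}.\]
By \eqref{e:iota}, $\log P\circ\pi$ is locally a difference of psh functions. Hence $\log P\in L^1(X,\omega^n)$, and likewise $\log|S|_h\in L^1(X,\omega^n)$ for $S\in V\setminus\{0\}$. The Fubini-Study current of $V$ and the divisor of $S$ are
\begin{equation}\label{e:FS}
\gamma=c_1(L,h)+\tfrac12\,dd^c\log P,\qquad[\di(S)]=c_1(L,h)+dd^c\log|S|_h.
\end{equation}
In a local frame $e$ with $S_j=s_je$ we have $\gamma=\frac12dd^c\log\sum|s_j|^2$. By Stokes' theorem,
\begin{equation}\label{e:star}
\|\gamma-c_1(L,h)\|_*\leq\tfrac12\,\|\log P-c\|_1\quad\text{for every }c\in\R.
\end{equation}
Set $v=\int_X\omega^n$. Since $\int_XP\,\omega^n=\dim V$, Jensen's inequality gives
\begin{equation}\label{e:upper}
\int_X\log^+(P/t)\,\omega^n\leq v\log\Big(1+\frac{\dim V}{tv}\Big)\quad\text{for every }t>0.
\end{equation}

Note that $\gamma+\pi_\star[R]$ is the direct image of the Fubini-Study current of $\iota(V)$, so it is positive. Therefore the convergence of $\frac1p\gamma_p$ in our theorems also holds against continuous test forms. For $n=1$ it also holds for the positive variations $\frac1p\gamma_p^+$ considered in \cite{CM20}.

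We turn to lower bounds. Cover $Y$ by finitely many coordinate balls $\{|z|<1\}$ whose coordinates are defined on $\{|z|<3\}$. Assign one of these balls to each of the points $y\in Y$, so that it contains $y$. For $r\leq1$ let $B(y,r)$ be the Euclidean ball in the corresponding coordinates. The next lemma is a rescaled form of Demailly's argument \cite[Section 9]{D93}. Bounds of the same order appear in \cite{BD26}.

\begin{Lemma}\label{L:peak}
There are $\kappa,C>0$ with the following property. Let $(G,h_G)$ be a line bundle on $Y$ with psh weights, let $y$ be a point where the weight is finite, and let $0<r\leq1$. Assume that
\[c_1(G,h_G)\geq\kappa\,\omega_Y\ \text{ on }Y,\qquad c_1(G,h_G)\geq\kappa r^{-2}\omega_Y\ \text{ on }B(y,r).\]
Then the Bergman kernel function of $H^0_{(2)}(Y,G)$ is at least $C^{-1}r^{-2n}$ at $y$.
\end{Lemma}

\begin{proof}
Center the coordinates at $y$. Let $e$ be a frame of $G$ on $B(y,r)$ with weight $\Phi$. By the Ohsawa-Takegoshi theorem \cite{OT87} and scaling, there is a holomorphic function $\phi$ on $B(y,r)$ with
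\[\phi(y)=1,\qquad\int_{B(y,r)}|\phi|^2e^{-2\Phi}\,\omega_Y^n\leq Cr^{2n}e^{-2\Phi(y)}.\]
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Set $\vartheta=n\chi(|z|/r)\log(|z|/r)$, extended by zero to $Y$. Then $\vartheta\leq0$. Moreover $dd^c\vartheta\geq-C_0r^{-2}\omega_Y$ and $c_1(K_Y^{-1})\geq-C_0\omega_Y$, where $C_0$ is independent of $y$ and $r$ and $K_Y^{-1}$ has the metric induced by $\omega_Y$.

Take $\kappa=2C_0+1$ and equip $G$ with the metric $h_Ge^{-2\vartheta}$. The curvature of $G\otimes K_Y^{-1}$ is then at least $\lambda\omega_Y$, for some continuous function $\lambda\geq1$ that equals $r^{-2}$ on $B(y,3r/4)$. The form $\alpha=\db\big(\chi(|z|/r)\phi\,e\big)$ is supported in $\{r/2\leq|z|\leq3r/4\}$. There we have $|\vartheta|\leq n\log2$ and $|\alpha|\leq Cr^{-1}|\phi|e^{-\Phi}$. Demailly's $L^2$ estimate \cite[Th\'eor\`eme 5.1]{D82} gives a solution of $\db w=\alpha$ with
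\[\int_Y|w|^2e^{-2\vartheta}\,\omega_Y^n\leq C\int_Y\lambda^{-1}|\alpha|^2e^{-2\vartheta}\,\omega_Y^n\leq Cr^{2n}e^{-2\Phi(y)}.\]
Near $y$ the section $w$ is holomorphic and $|z|^{-2n}$ is not integrable, so $w(y)=0$. The holomorphic section $S=\chi(|z|/r)\phi\,e-w$ therefore satisfies $|S(y)|^2=e^{-2\Phi(y)}$ and $\|S\|^2\leq Cr^{2n}e^{-2\Phi(y)}$.
\end{proof}

\begin{Proposition}\label{P:lower}
There are $\kappa_1,C>0$ with the following property. Suppose that $u\in L^1(Y)$ satisfies
\begin{equation}\label{e:u}
u\leq0,\qquad\tfrac12\,T+dd^cu\geq\kappa_1\omega_Y.
\end{equation}
Then $V\neq\{0\}$, and the following hold for almost every $y\in Y$.

(i) $P(\pi(y))\geq C^{-1}r^{-2n}|s_E(y)|^2e^{2u(y)}$ for $r=1$, and also for every $r\in(0,1)$ such that $T\geq2\kappa r^{-2}\omega_Y$ on $B(y,r)$.

(ii) If $c_1(L,h)\geq a\omega$ on $X_\reg$ with $a>0$, then
$P(\pi(y))\geq C^{-1}a^n|s_R(y)|^{4n}|s_E(y)|^2e^{2u(y)}$.
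\end{Proposition}

\begin{proof}
Choose $\kappa_1$ so that $\kappa_1\omega_Y\geq\kappa\omega_Y+c_1(\cO(E))$. Equip $G=\pi^\star L\otimes\cO(-E)$ with the product metric multiplied by $e^{-2u}$. Its curvature is at least $\frac12T+\kappa\omega_Y$. After a change on a null set, its weights are psh.

If $t\in H^0_{(2)}(Y,G)$, then by (P2) we have $t\otimes s_E=\pi^\star S$ for some $S\in H^0(X,L)$. Almost everywhere, $|S|_h\circ\pi=|t|\,|s_E|\,e^u$. Since $|s_E|$, $|s_R|$ and $e^u$ are at most $1$, we get $\|S\|\leq\|t\|$, and in particular $S\in V$. Assertion (i) now follows from Lemma \ref{L:peak}.

For (ii), let $\delta=|s_R(y)|>0$. The function $|s_R|$ is Lipschitz, so there is $c\in(0,1)$, independent of $y$, such that $|s_R|\geq\delta/2$ on $B(y,c\delta)$. By (P1), $T\geq\frac14a\delta^2\omega_Y$ on this ball. Define $r$ by $r^2=8\kappa/(a\delta^2)$. If $r\leq c\delta$, then (i) applies with this $r$, and $r^{-2n}\geq(a\delta^4/8\kappa)^n$. Otherwise $a\delta^4<8\kappa/c^2$, and (ii) follows from (i) with $r=1$.
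\end{proof}

\section{Proof of Theorems \ref{T:main}, \ref{T:seq}, \ref{T:curve} and \ref{T:zero}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:seq}]
Let $T_p=c_1(\pi^\star L_p,\pi^\star h_p)$. Take $\rho,\varepsilon$ from Lemma \ref{L:seq} and set $k=\kappa_1/\varepsilon$. If $a_p\geq2k$, then
\[\tfrac12\,T_p+k\,dd^c\rho\geq k(\pi^\star\omega+dd^c\rho)\geq\kappa_1\omega_Y.\]
Proposition \ref{P:lower}(ii) with $u=k\rho$ gives $P_p\geq a_p^ne^{-f}$ almost everywhere, where
\[f\circ\pi=\log C-4n\log|s_R|-2\log|s_E|-2k\rho.\]
This function does not depend on $p$. It is integrable on $Y$, so $f\in L^1(X,\omega^n)$ by (P1). By \eqref{e:dim} and Lemma \ref{L:seq}(ii), $\dim V_p\leq C(1+A_p)^n$. Then \eqref{e:upper} with $t=a_p^n$ yields
\[\big\|\log(P_p/a_p^n)\big\|_1\leq\|f\|_1+C\log(2+A_p/a_p).\]
The bound for $\gamma_p$ follows from \eqref{e:star}. The last assertion holds because $A_p\geq a_p\int_X\omega^n$.
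\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $u_0,\varepsilon$ from Lemma \ref{L:dom} and set $k=\kappa_1/\varepsilon$. For $p\geq2k$,
\[\tfrac p2\,T+k\,dd^cu_0\geq k(T+dd^cu_0)\geq\kappa_1\omega_Y.\]
So the function $u=ku_0$, which does not depend on $p$, satisfies \eqref{e:u} for $(L^p,h^p)$. Proposition \ref{P:lower}(i) with $r=1$ gives $P_p\geq e^{-f}$ almost everywhere, where
\[f\circ\pi=\log C-2\log|s_E|-2ku_0\in L^1(Y).\]
By \eqref{e:dim}, $\dim V_p\leq Cp^n$. Now (i) follows from \eqref{e:upper} with $t=1$ and from \eqref{e:star}. Assertion (ii) is Theorem \ref{T:seq} for $(L_p,h_p)=(L^p,h^p)$, since in that case $A_p/a_p$ is constant.
\end{proof}

Without positive mass, the function $u_0$ is not available. On curves we compare $V_p$ with a slightly larger space to which Lemma \ref{L:peak} applies. The comparison uses Fekete points and their Lagrange sections, a classical device (see e.g.\ \cite{LO16}), here weighted by the Bergman kernel itself. We first record an elementary estimate.

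\begin{Lemma}\label{L:green}
Let $n=1$. Let $f_1,\dots,f_N\in L^1(Y)$ be real functions such that each $dd^cf_j$ is a measure of total variation at most $m$. Then there is $b\in\R$ with
\[\int_Y\big|\max_jf_j-b\big|\,\omega_Y\leq Cm\log(2N),\]
where $C$ depends only on $(Y,\omega_Y)$.
\end{Lemma}

\begin{proof}
Let $\bar f_j$ be the mean value of $f_j$. We have $f_j(x)-\bar f_j=\int_Y\Gamma(x,\cdot)\,dd^cf_j$, where the Green function satisfies $|\Gamma(x,y)|\leq C+|\log\operatorname{dist}(x,y)|$. Thus $\int_Ye^{|\Gamma(\cdot,y)|}\omega_Y\leq C$. Jensen's inequality gives $\int_Ye^{|f_j-\bar f_j|/m}\omega_Y\leq C$. Summing over $j$ and using Jensen's inequality again, we get
$\int_Y\max_j|f_j-\bar f_j|\,\omega_Y\leq Cm\log(2N)$. Take $b=\max_j\bar f_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:curve}]
Here $Y$ is the normalization of $X$. Let $g$ be its genus, let $d=T(Y)=\deg\pi^\star L$, and set
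\[B_p=\sum_{y\in Y}\lfloor p\,T(\{y\})\rfloor\,y.\]
A subharmonic function $\psi$ with zero Lelong number at a point has $e^{-\psi}\in L^q$ near that point for every $q<\infty$. It follows that a holomorphic section of $\pi^\star L^p$, twisted by any bundle with a smooth metric, is square integrable if and only if it vanishes on $B_p$. By (P2) and the Riemann-Roch theorem,
\begin{equation}\label{e:RR}
\dim V_p\geq pd-\deg B_p-\deg E+1-g.
\end{equation}
Since $pd-\deg B_p$ is at least $p$ times the mass of the nonatomic part of $T$, this proves the last assertion of the theorem. Assume now that $p\geq2$ and $V_p\neq\{0\}$.

\smallskip

\emph{Step 1: a larger space.} Fix a line bundle $F$ of degree greater than $2g-2$, generated by sections $t_1,\dots,t_l\neq0$, with a smooth metric such that $c_1(\cO(R)\otimes F)\geq\kappa\omega_Y$. Set
\[M=\pi^\star L^p\otimes\cO(R),\qquad W=H^0_{(2)}(Y,M\otimes F),\qquad N=\dim W.\]
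By the Riemann-Roch theorem and \eqref{e:RR},
\begin{equation}\label{e:codim}
N=\deg(M\otimes F)-\deg B_p+1-g,\qquad N-\dim V_p\leq m_0:=\deg(R+E)+\deg F.
\end{equation}
In particular $N\leq Cp$. Let $Q$ be the Bergman kernel function of $W$, and let $Y'$ be the set where the weights of $\pi^\star h$ are finite. This set has full measure and does not meet $B_p$. Lemma \ref{L:peak} with $r=1$ gives $Q\geq C^{-1}$ on $Y'$. As $\int_YQ\,\omega_Y=N$, Jensen's inequality yields
\begin{equation}\label{e:Q}
\int_Y|\log Q|\,\omega_Y\leq C\log p.
\end{equation}

\smallskip

\emph{Step 2: a Lagrange basis of $W$.} For $y\in Y'$ identify the fibers of $M$ and $F$ at $y$ isometrically with $\C$. The functionals $\lambda_y(w)=w(y)/\sqrt{Q(y)}$ have norm one and span the dual of $W$. Fix a basis $\{w_j\}$ of $W$, and choose $y_1,\dots,y_N\in Y'$ such that $|\det(\lambda_{y_i}(w_j))|$ is at least half of its supremum. These points are distinct. Define $\ell_j\in W$ by $\lambda_{y_i}(\ell_j)=\delta_{ij}$. By Cramer's rule, $|\lambda_y(\ell_j)|\leq2$ for all $y\in Y'$. Thus $|\ell_j|^2\leq4Q$ and $\|\ell_j\|^2\leq4N$. Expanding $w=\sum_j\lambda_{y_j}(w)\ell_j$, we obtain
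\begin{gather}
\max_j|\lambda_{y_j}(w)|\leq\|w\|\leq2N^{3/2}\max_j|\lambda_{y_j}(w)|,\label{e:normW}\\
\tfrac14\max_j|\ell_j|^2\leq Q\leq N^2\max_j|\ell_j|^2\quad\text{on }Y'.\label{e:QL}
\end{gather}

\smallskip

\emph{Step 3: a sparse basis of $V_p$.} Let $\wi V=\iota(V_p)\subset H^0_{(2)}(Y,M)$. Its Bergman kernel function is $\wi P=|s_R|^2\,P_p\circ\pi$. For $s\in\wi V$ set $\Lambda_i(s)=s(y_i)/\sqrt{Q(y_i)}$. Then $st_k\in W$ and $\lambda_{y_i}(st_k)=\Lambda_i(s)t_k(y_i)$. Since $C^{-1}\leq\sum_k|t_k|^2\leq C$ on $Y$, applying \eqref{e:normW} to the sections $st_k$ gives
\begin{equation}\label{e:normV}
C^{-1}\max_i|\Lambda_i(s)|\leq\|s\|\leq CN^{3/2}\max_i|\Lambda_i(s)|.
\end{equation}
So the $\Lambda_i$ span the dual of $\wi V$. Choose $J\subset\{1,\dots,N\}$, of cardinality $\dim V_p$, for which the determinant of $(\Lambda_i)_{i\in J}$ has the largest modulus. Let $(v_j)_{j\in J}$ be the basis of $\wi V$ dual to $(\Lambda_i)_{i\in J}$. By Cramer's rule, $|\Lambda_i(v_j)|\leq1$ for all $1\leq i\leq N$, so $\|v_j\|\leq CN^{3/2}$. Expanding $s=\sum_{j\in J}\Lambda_j(s)v_j$ and using \eqref{e:normV}, we get
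\begin{equation}\label{e:PL}
C^{-1}N^{-3}\max_{j\in J}|v_j|^2\leq\wi P\leq CN^2\max_{j\in J}|v_j|^2\quad\text{on }Y'.
\end{equation}

\smallskip

\emph{Step 4: comparison of divisors.} Let $D=B_p+y_1+\dots+y_N$. Let $w$ be one of the sections $\ell_i$ or $v_jt_1$ of $W$. It vanishes on $B_p$ and, by \eqref{e:codim}, at all but at most $m_0+1$ of the points $y_i$. So the negative part of $\di(w)-D$ has degree at most $m_0+1$. By \eqref{e:codim} again, $\deg(\di(w)-D)=g-1$. Hence
\[dd^c\log|w/\ell_1|=[\di(w)-D]-[\di(\ell_1)-D]\]
has total variation at most $m=4(m_0+1)+2g$, which does not depend on $p$.

By \eqref{e:QL} and \eqref{e:PL}, almost everywhere on $Y$,
\[\log\wi P=\log Q+2\max_{j\in J}\log\Big|\frac{v_jt_1}{\ell_1}\Big|-2\max_i\log\Big|\frac{\ell_i}{\ell_1}\Big|-2\log|t_1|+O(\log p),\]
with a uniform error term. Apply Lemma \ref{L:green} to the two maxima and use \eqref{e:Q}. This gives $c_p\in\R$ with $\int_Y|\log\wi P-c_p|\,\omega_Y\leq C\log p$. Since $\log|s_R|\in L^1(Y)$ and $\pi^\star\omega\leq\omega_Y$, we conclude that $\|\log P_p-c_p\|_1\leq C\log p$. The bound for $\gamma_p$ follows from \eqref{e:star}.
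\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zero}]
Let $d_p=\dim V_p\leq Cp^n$ and $\xi_p=\log\big(\sqrt{P_p}/|s_p|_{h^p}\big)\geq0$. By \eqref{e:FS}, $[\di(s_p)]=\gamma_p-dd^c\xi_p$. For almost every $x$, unitary invariance shows that $\xi_p(x)$ has the law of $-\log|a_1|$, where $a$ is uniform on the unit sphere of $\C^{d_p}$. Thus $\E\,\xi_p(x)$ is a finite constant, and $\E[\di(s_p)]=\gamma_p$.

If $d_p\geq2$, then $\E|a_1|^{-1}=(d_p-1)\int_0^1t^{-1/2}(1-t)^{d_p-2}dt\leq2d_p$. The same bound is trivial for $d_p=1$. With $v=\int_X\omega^n$, Jensen's inequality gives $\E\exp(\|\xi_p\|_1/v)\leq2d_p$. So the probability that $\|\xi_p\|_1>v(n+2)\log p$ is at most $Cp^{-2}$. By the Borel-Cantelli lemma, almost surely
\[\big\|[\di(s_p)]-\gamma_p\big\|_*\leq v(n+2)\log p\quad\text{for all large }p.\]
We conclude by Theorem \ref{T:main} or Theorem \ref{T:curve}.
\end{proof}

\section{Examples}\label{S:ex}

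\begin{Example}\label{E:rate}
We show that the rates in Theorems \ref{T:main} and \ref{T:curve} are optimal. Let $X=\mathbb P^n$ and $L=\cO(1)$, and let $\omega$ be the Fubini-Study form. We take $Y=X$, $\omega_Y=\omega$ and $R=E=0$.

First let $h$ have the weight $\max\{\frac12\log(1+|z|^2),1\}$ on $\C^n$. This weight is constant on a ball $\Omega_0$, and $c_1(L,h)=\omega$ on $\Omega_1=X\setminus\overline\Omega_0$. So $h$ has positive mass. By the subaverage inequality, $P_p\leq C$ on each compact subset of $\Omega_0$. On each compact subset of $\Omega_1$, Proposition \ref{P:lower}(i) with $u=ku_0$ and $r^2=2\kappa/p$ gives $P_p\geq C^{-1}p^ne^{2ku_0}$ almost everywhere, for large $p$.

Choose smooth functions $f_i\geq0$ with compact support in $\Omega_i$ and $\int f_i\,\omega^n=1$. Solving a Laplace equation, we find $\chi=\phi\,\omega^{n-1}$ with $dd^c\chi=(f_1-f_0)\omega^n$. Then
\[\langle\gamma_p-p\,c_1(L,h),\chi\rangle=\frac12\int_X(f_1-f_0)\log P_p\,\omega^n\geq\frac n2\log p-C.\]

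Next let $h$ be smooth and positive, with $b=c_1(L,h)^n/\omega^n$ nonconstant. Then $P_p/p^n\to b/n!$ uniformly (see \cite[Chapter 4]{MM07}). Hence $\gamma_p-p\,c_1(L,h)\to\frac12dd^c\log b\neq0$, and the rate $1/p$ cannot be improved.
\end{Example}

We now construct the metrics of Theorem \ref{T:counter}. Let $Z$ be an elliptic curve and let $\omega_Z$ be its flat form of mass one. Let $(M,h_M)$ be a line bundle of degree one with curvature $\omega_Z$. Let $F$ be a line bundle of degree zero which is not torsion, with its flat metric. Then $H^0(Z,F^j)=\{0\}$ for $j\neq0$.

Let $\mathcal S\subset L^1(Z)$ be the compact set of $\omega_Z$-subharmonic functions of mean zero. The map $\varphi\mapsto\mu_\varphi=\omega_Z+dd^c\varphi$ is a homeomorphism from $\mathcal S$ onto the space of probability measures. Let $\mathcal N$ consist of those $\varphi$ for which $\mu_\varphi$ has no atoms. The measures having an atom of mass at least $1/k$ form a closed set. So $\mathcal N$ is a $G_\delta$ subset of $\mathcal S$, and therefore a Baire space.

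For $\varphi\in\mathcal N$, $p\geq1$ and $0\leq j\leq p$, set
\[K_{p,j}(x)=\max\Big\{|s(x)|^2:\ s\in H^0(Z,M^p\otimes F^j),\ \int_Z|s|^2e^{-2p\varphi}\omega_Z=1\Big\},\]
where $|s|$ refers to the smooth metrics. Let $m_{p,j}(\varphi)=\max_ZK_{p,j}$. Functions in $\mathcal N$ have zero Lelong numbers. By the Demailly-Koll\'ar theorem \cite[Theorem 0.2]{DK01}, the map $\varphi\mapsto e^{-2p\varphi}$ is therefore continuous from $\mathcal N$ to $L^1(Z)$. Hence each $m_{p,j}$ is a positive continuous function on $\mathcal N$.

\begin{Lemma}\label{L:Baire}
For all $\varphi$ in a dense $G_\delta$ subset of $\mathcal N$, each of the following holds for infinitely many $p$:

(a) $m_{p,0}(\varphi)<e^{-p^2}$;

(b) $m_{p,j}(\varphi)<e^{-p^2}m_{p,0}(\varphi)$ for all $1\leq j\leq p$.
\end{Lemma}

\begin{proof}
Fix $k$. The set of $\varphi$ satisfying (a) for some $p\geq k$ is open, and the same is true for (b). By Baire's theorem it suffices to prove that these two sets are dense. Let $i=-1$ in case (a) and $i=0$ in case (b).

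Every probability measure is a limit of measures $\frac1p[D_p]$, where $D_p$ is effective of degree $p$. By Abel's theorem we can move one point of $D_p$ so that $\cO(D_p)\cong M^p\otimes F^i$, and this does not change the limit. So it is enough to approximate a function $\psi\in\mathcal S$ with $\mu_\psi=\frac1p[D]$, where $p\geq k$ and $D$ is the divisor of a section $\sigma$ of $M^p\otimes F^i$. After rescaling $\sigma$ we have $p\psi=\log|\sigma|$.

Let $\psi_t=\max\{\psi,-t\}-c_t$, with $c_t$ chosen to make the mean zero. Then $\psi_t\in\mathcal N$, and $c_t\to0$ and $\psi_t\to\psi$ as $t\to\infty$. Let $0\leq j\leq p$ with $j\neq i$, and let $s\neq0$ be a section of $M^p\otimes F^j$. The meromorphic section $s/\sigma$ of $F^{j-i}$ must have a pole, so $\int_Z|s|^2e^{-2p\psi}\omega_Z=\infty$. By monotone convergence and Dini's theorem, $\int_Z|s|^2e^{-2p\psi_t}\omega_Z\to\infty$ uniformly on the compact set $\{s:\max_Z|s|=1\}$. Thus $m_{p,j}(\psi_t)\to0$ for $j\neq i$.

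If $i=-1$, this gives (a) for large $t$. If $i=0$, then $\int_Z|\sigma|^2e^{-2p\psi_t}\omega_Z\leq e^{2pc_t}$. So $m_{p,0}(\psi_t)$ stays away from zero, and (b) holds for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Fix $\varphi$ as in Lemma \ref{L:Baire}.

(i) For $(M,h_Me^{-2\varphi})$ on $Z$ we have $P_p=K_{p,0}e^{-2p\varphi}$. Since $\varphi$ has mean zero, (a) gives $\int_Z\log P_p\,\omega_Z<-p^2$ for infinitely many $p$.

(ii) Let $q:X\to Z$ be the ruled surface obtained by adding a section at infinity $Z_\infty$ to the total space of $F^{-1}$. In flat unitary frames the fiber coordinate $\zeta$ changes only by constants of modulus one. So $|\zeta|$ is globally defined, as is the fiberwise Fubini-Study form $\eta$. We have
\[\tfrac12\,dd^c\log(1+|\zeta|^2)=\eta-[Z_\infty].\]
Equip $\cO(Z_\infty)$ with the smooth metric for which $|s_{Z_\infty}|^2=(1+|\zeta|^2)^{-1}$. Then $L=\cO(Z_\infty)\otimes q^\star M$ has a smooth metric $h_0$ whose curvature is the K\"ahler form $\omega=\eta+q^\star\omega_Z$. Hence $L$ is ample. Let $h=h_0e^{-2\varphi\circ q}$. Its curvature $\eta+q^\star\mu_\varphi$ is positive and has zero Lelong numbers. In particular $V_p=H^0(X,L^p)$.

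The sections of $L^p$ are the sums $\sum_{j=0}^ps_j\zeta^j$ with $s_j\in H^0(Z,M^p\otimes F^j)$. Different summands are orthogonal. We have $\omega^2=2\,\eta\wedge q^\star\omega_Z$ and
\[\int_{\mathbb P^1}\frac{|\zeta|^{2j}}{(1+|\zeta|^2)^p}\,\eta=\frac1{p+1}\binom pj^{-1}.\]
It follows that
\[P_p=\frac{p+1}2\,\frac{e^{-2p\varphi\circ q}}{(1+|\zeta|^2)^p}\sum_{j=0}^p\binom pj|\zeta|^{2j}\,K_{p,j}\circ q.\]
Set
\[u_p=\frac1{2p}\log\sum_{j=0}^p\binom pj|\zeta|^{2j}\,\frac{K_{p,j}\circ q}{m_{p,0}(\varphi)},\qquad v_p=\frac1{2p}\log\frac{K_{p,0}}{m_{p,0}(\varphi)}\,.\]
By \eqref{e:FS}, $\frac1p\gamma_p=[Z_\infty]+q^\star\omega_Z+dd^cu_p$. If $p$ satisfies (b), then
\[0\leq u_p-v_p\circ q\leq\frac{\log2}{2p}+\Big(\frac12\log(1+|\zeta|^2)-v_p\circ q-\frac p2\Big)^+.\]
The functions $v_p$ are $\omega_Z$-subharmonic with maximum zero. So they lie in a compact subset of $L^1(Z)$ and are uniformly integrable. Hence $u_p-v_p\circ q\to0$ in $L^1(X)$ along the values of $p$ satisfying (b).

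Theorem \ref{T:curve}, applied to $(M,h_Me^{-2\varphi})$, gives $\omega_Z+dd^cv_p\to\mu_\varphi$. Therefore, along this subsequence,
\[\frac1p\,\gamma_p\to[Z_\infty]+q^\star\mu_\varphi\neq\eta+q^\star\mu_\varphi=c_1(L,h).\]
This proves (ii) for $n=2$. For $n>2$, take the product with $(\mathbb P^{n-2},\cO(1))$ and its Fubini-Study metric, whose Bergman kernel functions are constant.
\end{proof}

The proof of Theorem \ref{T:zero} shows that $\frac1p([\di(s_p)]-\gamma_p)\to0$ almost surely in this example too. So the zeros of random sections almost surely fail to equidistribute towards $c_1(L,h)$.

\end{document}
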